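\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\mm{\overline{\mathcal{M}}}
\def\kk{\overline{\mathcal{K}}}
\def\ww{\overline{\mathcal{W}}}
\def\TT{\overline{\mathcal{T}}}

\begin{document}

\title{The $K3$ divisor on $\mm_{10}$, canonical curves of genus five,
and the slope conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to compute the class of the $K3$ divisor on
$\mm_{10}$ from a single $3\times 3$ determinant. We work over $\mathbb C$ and
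take divisors on the moduli stacks. Let $\kk\subset\mm_{10}$ be the closure of
the locus of smooth hyperplane sections of primitively polarized $K3$ surfaces
of degree $18$. By work of Mukai it is an irreducible divisor (cf. \cite{M}).
We give a new proof of the following:

\begin{theorem}\label{class}
In ${\rm Pic}(\mm_{10})$ one has
$$\kk\equiv 7\lambda-\delta_0-5\delta_1-9\delta_2-12\delta_3-14\delta_4-15\delta_5.$$
\end{theorem}

The slope of a class $a\lambda-\sum b_i\delta_i$ with $a,b_i>0$ is
$a/\min b_i$. Harris and Morrison \cite{HMo} conjectured that no effective
divisor on $\mm_g$ has slope below $6+12/(g+1)$.

\begin{corollary}
The divisor $\kk$ has slope $7<78/11$, and the Slope Conjecture is false in
genus $10$.
\end{corollary}

Both statements are due to Farkas and Popa, whose Theorem 1.6 in \cite{FP} gives
the formula with the last coefficient only bounded, $b_5\geq 6$. They take
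$a=7$ and $b_0=1$ from the study of the Wahl map by Cukierman and Ulmer
\cite{CU}. They find $b_1,\ldots,b_4$ by examining, for each $i\leq 4$, all the
limit $\mathfrak g^4_{12}$'s on a union of curves of genera $i$ and $10-i$, and
excluding a quadratic relation in every case. The value $b_5=15$ is recorded,
with a sketch along these lines, in \cite{F2}. Another route, followed by
Farkas \cite{F1} and Khosla \cite{Kh}, is to push forward the class of a
degeneracy locus from a space of limit linear series. To reach $\kk$ in that way
one must also control the components of this locus and their multiplicities.

Our starting point is that on a general $K3$ section \emph{every}
$\mathfrak g^4_{12}$ satisfies a quadratic relation, so it is enough to follow
\emph{one} of them to the boundary. On a union of two curves of genus $5$ there
is an obvious choice, the canonical series on both sides. The question then
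becomes a comparison of two nets of quadrics.

To state the outcome, let $\ww$ and $\TT$ be the Weierstrass and the trigonal
divisors on $\mm_{5,1}$; both are irreducible. For $1\leq i\leq 4$, let
$\Delta_i\subset\mm_{5,1}$ be the boundary divisor where the marked point lies
on a component of genus $i$. Attaching a fixed pointed curve $(Y,p)$ of genus
$5$ gives a map $j_Y:\mm_{5,1}\to\mm_{10}$.

\begin{theorem}\label{restrict}
There are an open set $\cU\subset\mm_{5,1}$ and a nonconstant morphism
$J:\cU\to\PP^1$ with the following properties.

\noindent (a) The prime divisors disjoint from $\cU$ are $\ww$ and
$\Delta_1,\ldots,\Delta_4$. The fibre $J^{-1}(0)$ is supported on $\TT\cap\cU$.

\noindent (b) For every smooth $(Y,p)\in\cU$, the image of $j_Y$ is not
contained in $\kk$, and $j_Y^*(\kk)\leq J^*\bigl(J(Y,p)\bigr)$ as divisors on
$\cU$.
\end{theorem}

If $Y$ is trigonal, this confines $j_Y^*(\kk)$ to $\ww$, $\TT$ and
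$\Delta_1,\ldots,\Delta_4$, which bounds $b_1,\ldots,b_4$ from above. The
opposite bounds have nothing to do with $\kk$:

\begin{theorem}\label{ineq}
If $D\equiv a\lambda-\sum b_i\delta_i$ is the closure of an effective divisor on
$\cM_g$, where $g\geq 10$, then
$$b_1\geq 12b_0-a,\quad b_2\geq 30b_0-3a,\quad b_3\geq 54b_0-6a,\quad
b_4\geq 84b_0-10a.$$
\end{theorem}

Theorem \ref{ineq} is proved in \S2. In \S3 we include a proof of the quadratic
relation, and \S4 contains the proof of Theorem \ref{restrict}. The class is
read off in \S5, using the classical formulas for $\ww$ and $\TT$. No result of
\cite{FP} is used, nor is the theory of limit linear series, and at the end we
show that \cite{CU} can be dispensed with as well.

Several ideas are borrowed. The quadratic relation is due to Voisin \cite{V}.
Using it to study pullbacks of $\kk$ to spaces of pointed curves is the method
of \cite{FP}, where one also finds the first two inequalities of Theorem
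\ref{ineq}. The rescaling of sections in \S4 is an explicit instance of the
formalism of Eisenbud and Harris \cite{EH} (compare \cite{FP}, \S4). Up to an
automorphism of $\PP^1$, the map $J$ is the rational fibration of $\mm_{5,1}$
discovered by Jensen \cite{J1}. The normal forms in \S2 are close to the models
of $\mm_{g,1}$ studied by Jensen \cite{J2} and Polishchuk \cite{P}.

\section{Lower bounds for the boundary coefficients}

Let $\Gamma$ be a family over $\PP^1$ of irreducible stable pointed curves of
genus $i$, with $\Gamma\cdot\psi=1$. Attaching a fixed smooth pointed curve of
genus $g-i$ gives a curve in $\mm_g$ on which $\delta_i$ has degree $-1$, and
which misses the other divisors of reducible curves. If it is not contained in
$D$, then (with the convention $b_i=b_{g-i}$)
\begin{equation}\label{test}
b_i\geq(\Gamma\cdot\delta_0)\,b_0-(\Gamma\cdot\lambda)\,a.
\end{equation}
Since $D$ does not contain $\Delta_i$, this holds whenever $\Gamma$ passes
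through a general point of $\cM_{i,1}$. For example, a Lefschetz pencil of
irreducible curves $C$ of genus $i$ on a surface $S$, marked at a base point,
has
\begin{equation}\label{pencil}
\Gamma\cdot\psi=1,\qquad \Gamma\cdot\lambda=\chi(\OO_S)+i-1,\qquad
\Gamma\cdot\delta_0=c_2(S)+C^2+4(i-1).
\end{equation}

The following terminology will be used throughout. A basis $z_0,\ldots,z_r$ of a
linear series on a curve is \emph{adapted} to a smooth point $p$ if
$z_0(p)\neq 0$ and $z_k/z_0=x^k+O(x^{k+1})$ for some local coordinate $x$ at
$p$. We give $z_k$ weight $k$. The \emph{order} of a homogeneous polynomial is
the least weight of its monomials, and the terms of that weight make up its
\emph{initial form}. A change of adapted basis replaces $z_k$ by $uv^kz_k$ plus
terms of higher weight, with $u,v\in\mathbb C^*$, so it multiplies initial forms
by constants. Expanding in $x$, one sees that
\begin{equation}\label{sum}
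\parbox{0.8\textwidth}{\emph{if a polynomial vanishes on the curve, then the
coefficients of its initial form add up to zero.}}
\end{equation}

For $i=3,4$, let $\mathbf A$ be the affine space of equations on $\PP^{i-1}$ of
the shape
\begin{align*}
i=3:&\qquad z_0^2(z_0z_2-z_1^2)+\cdots=0,\\
i=4:&\qquad z_0z_2-z_1^2+\cdots=0,\qquad z_0^2z_3-z_1^3+\cdots=0,
\end{align*}
where the dots stand for arbitrary terms of higher weight. Near
$p_0=[1:0:\cdots:0]$ they define a smooth curve, and the coordinates are
adapted to $p_0$.

\begin{lemma}\label{normal}
The general pointed curve of genus $i$ occurs in $\mathbf A$. Outside a subset
of codimension at least $2$, the points of $\mathbf A$ define integral nodal
curves.
\end{lemma}

\begin{proof}
Let $V$ be the space of all plane quartics, respectively of all pairs formed by
a quadric and a cubic in $\PP^3$. The locus $Z\subset V$ of those which do not
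define an integral nodal curve has codimension at least $2$. Indeed, general
pencils in $|\OO_{\PP^2}(4)|$ and $|\OO_{\PP^1\times\PP^1}(3,3)|$ are Lefschetz,
and their one-nodal members are irreducible. Moreover, the general cubic section
of a quadric cone is smooth, and quadrics of rank $\leq 2$ have codimension $3$.

Let $I\subset V\times\PP^{i-1}$ consist of the pairs $(v,p)$ such that $v$
defines a smooth curve near $p$ which admits coordinates adapted to $p$. For
$i=4$ we also require that the tangent line at $p$ does not lie on the quadric.
Then $I$ is irreducible and smooth over $V$, and it contains the general pointed
canonical curve.

Take $(v,p)\in I$ and any adapted coordinates. By (\ref{sum}) the equations have
order $\geq 2$. The quartic contains $z_0^3z_2$ by smoothness, and the quadric
contains $z_1^2$ by the condition on the tangent line. From the cubic we remove
$z_0^2z_2$ and $z_0z_1z_2$ by subtracting uniquely determined multiples of $z_0$
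and $z_1$ times the quadric. It then has order $\geq 3$ by (\ref{sum}), and
contains $z_0^2z_3$ by smoothness. By (\ref{sum}) again, a unique rescaling puts
the equations in $\mathbf A$.

Let $G$ be the group generated by changes of coordinates, rescalings of the
equations, and additions of multiples of the quadric to the cubic. We have shown
that $G\times\mathbf A\to I$, $(\sigma,v)\mapsto\sigma(v,p_0)$, is surjective
with fibres of constant dimension. So the preimage $G\times(Z\cap\mathbf A)$ of
$Z$ has codimension at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
For $i=1,2$, apply (\ref{test}) and (\ref{pencil}) to a pencil of plane cubics,
and to the pullback of a pencil of lines to a double plane branched along a
general sextic.

For $i=3,4$, take the equations above and let the coefficient of a monomial
whose weight exceeds that of the initial form by $m$ be a general binary form of
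degree $m$. By Lemma \ref{normal} we get a family $\Gamma$ over $\PP^1$ of
integral nodal curves, marked at $p_0$, which passes through a general point of
$\cM_{i,1}$.

The total space $S$ lies in the projective bundle $\PP(\mathcal E)$ of quotients
of $\mathcal E=\OO(1)\oplus\cdots\oplus\OO(i)$. If $\xi$ is the tautological
class and $f$ the fibre class, then $z_k$ is a section of $\xi-(k+1)f$. Thus $S$
is a hypersurface of class $4\xi-6f$ for $i=3$, and a complete intersection of
classes $2\xi-4f$ and $3\xi-6f$ for $i=4$. We have
$\xi^i=\deg\mathcal E=6$, respectively $10$, and
$K_{\PP(\mathcal E)/\PP^1}=-i\xi+(\deg\mathcal E)f$. Adjunction gives
$\omega_{S/\PP^1}=\xi|_S$ in both cases. Hence $\mathcal E$ is the Hodge bundle,
and $\Gamma\cdot\psi=1$ because $z_0$ has no zero on the marked section. Finally
$\Gamma\cdot\delta_0=12\deg\mathcal E-\xi^2\cdot S$ equals $72-18=54$,
respectively $120-36=84$. Now apply (\ref{test}).
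\end{proof}

\section{Quadrics containing $K3$ sections}

The only property of the curves in $\kk$ that we need is the following (cf.
\cite{V}, Proposition 3.2). The proof uses the vector bundle introduced in
\cite{L}.

\begin{proposition}[Voisin]\label{quadric}
Let $X$ be a smooth curve of genus $10$ on a $K3$ surface $S$ with
${\rm Pic}(S)=\mathbb Z[X]$. Let $|A|$ be a complete base point free pencil of
degree $6$ on $X$, and set $L=\omega_X\otimes A^{-1}$. Then
${\rm Sym}^2H^0(L)\to H^0(L^2)$ is not injective.
\end{proposition}

\begin{proof}
We have $h^0(L)=5$, so both spaces have dimension $15$, and it suffices to show
that the map is not surjective. Let $E$ be the rank two bundle dual to the
kernel of $H^0(A)\otimes\OO_S\to A$. Then $\det E=\OO_S(X)$ and
$H^0(E(-X))=H^0(E^\vee)=0$, and there is an exact sequence
$$0\longrightarrow\OO_S^{\oplus 2}\longrightarrow E\longrightarrow L
\longrightarrow 0.$$
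As $H^1(\OO_S)=0$, all sections of $L$ lift to $E$, and $h^0(E)=7$. Restriction
to $X$ gives an extension $0\to A\to E|_X\to L\to 0$ with zero coboundary map.
This means that its class in $H^1(A\otimes L^{-1})=H^0(L^2)^\vee$ annihilates
all products of sections of $L$. It remains to see that this class is nonzero.

A splitting would give a surjection $E\to A$, whose kernel $E'$ is a rank two
bundle with trivial determinant and $h^0(E')\geq 5$. Two sections with nonzero
wedge product would trivialize $E'$, giving $h^0(E')=2$. So all sections lie in
a saturated subsheaf of rank one, necessarily $\OO_S(kX)$ with $k\geq 1$. This
contradicts $H^0(E(-X))=0$.
\end{proof}

\section{Degeneration to two canonical curves of genus five}

Let $(C,p)$ be an irreducible stable pointed curve of genus $5$ with
$h^0(5p)=1$, so that $H^0(\omega_C)$ has an adapted basis $z_0,\ldots,z_4$. The
space $I_2(C)$ of quadrics $\sum_{k\leq l}c_{kl}z_kz_l$ vanishing on $C$ has
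dimension at least $15-12=3$. By (\ref{sum}) its elements have order $\geq 2$,
those of order $\geq 4$ are cut out by $c_{02}=c_{03}=0$, and their part of
weight $4$ is
$$c_{04}z_0z_4-(c_{04}+c_{22})z_1z_3+c_{22}z_2^2.$$
Let $\cU$ be the set of such $(C,p)$ for which $I_2(C)$ contains, up to scalars,
just one quadric of order $\geq 4$, and its order is exactly $4$. Using the
coefficients of this quadric, we define
$$J(C,p):=c_{04}/c_{22}\in\PP^1.$$

Set $e:=c_{22}+\gamma c_{04}$ for a general constant $\gamma$. Then
$(C,p)\in\cU$ precisely when $c_{02},c_{03},e$ are coordinates on $I_2(C)$. It
follows that $\cU$ is open and $J$ is a morphism. When $c_{04}$ is expressed in
these coordinates, the coefficient of $e$ is
$$h(C):=\frac{J(C,p)}{1+\gamma J(C,p)},$$
which is the value of $J$ in another affine coordinate on $\PP^1$.

\begin{proof}[Proof of Theorem \ref{restrict} (a)]
Clearly $\cU$ misses $\ww$ and $\Delta_1,\ldots,\Delta_4$. Suppose that
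$h^0(5p)=1$ and that $C$ is a complete intersection of three quadrics. This
covers all smooth curves outside $\ww\cup\TT$. It also covers the general point
of $\Delta_0$, since the condition is open and irreducible one-nodal complete
intersections exist. The three quadrics have independent differentials at $p$,
that is, $c_{02},c_{03},c_{04}$ are coordinates on $I_2(C)$. Hence
$(C,p)\in\cU$ and $J(C,p)\neq 0$.

Now let $C$ be a general trigonal curve with pencil $|A|$, and let $p\in C$ be
general. The products of adapted bases of $H^0(A)$ and
$H^0(\omega_C\otimes A^{-1})$ form a matrix of linear forms, of rank one on $C$,
with initial terms
$$\begin{pmatrix}z_0&z_1&z_2\\ z_1&z_2&z_3\end{pmatrix}.$$
Its minors have initial forms $z_0z_2-z_1^2$, $z_0z_3-z_1z_2$ and
$z_1z_3-z_2^2$. They span $I_2(C)$, which has dimension $3$ by Noether's
theorem. Hence $(C,p)\in\cU$ and $J(C,p)=0$.
\end{proof}

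For part (b), fix $(C,p)$ and $(Y,p)$ in $\cU$. Let $\cX\to B$ be the Kuranishi
family of $X_0=C\cup_pY$, over a polydisc which we shrink as needed. Near $p$
the smooth total space is given by $xy=t$, where $t$ is one of the coordinates
on $B$. The fibres over $B_0=\{t=0\}$ are unions $X_b=C_b\cup_pY_b$. The curves
$Y_b$ sweep out a divisor $\cY\subset\cX$, given near $p$ by $x=0$. The bundle
$\OO(\cY)$ restricts to $\OO(p)$ on $C_b$ and to $\OO(-p)$ on $Y_b$.

\begin{lemma}\label{series}
There are a line bundle $\cL$ on $\cX$ and sections $s_0,\ldots,s_4$ of $\cL$
such that:

\noindent (i) For $b\notin B_0$, the $s_k$ restrict to a basis of
$H^0(\cL|_{X_b})$, and $\cL|_{X_b}$ is residual to a complete base point free
pencil of degree $6$.

\noindent (ii) For $b\in B_0$, the $s_k$ restrict to an adapted basis of
$H^0(\omega_{C_b})$.

\noindent (iii) The $s'_k:=t^ks_{4-k}$ are sections of $\cL(-4\cY)$, and for
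$b\in B_0$ they restrict to an adapted basis of $H^0(\omega_{Y_b})$.
\end{lemma}

\begin{proof}
Since $h^0(5p)=1$, the series $|6p|$ is a base point free pencil on each of $C$
and $Y$. Choose general members $q_0+\cdots+q_5$ on $C$ and $q'_0+\cdots+q'_5$
on $Y$. Extend the twelve points to sections of $\cX\to B$, and let $\cD$ and
$\cD'$ be the two sums. Then $\OO(\cD'-\cD+6\cY)$ is trivial on $X_0$.

We have $h^0(q_1+\cdots+q_5)=1$, so no nonzero section of $\omega_C$ vanishes at
$q_1,\ldots,q_5$, and likewise on $Y$. As
$H^0(\omega_{X_0})=H^0(\omega_C)\oplus H^0(\omega_Y)$, the Abel map to
${\rm Pic}^0(X_0)$ obtained by moving these ten points has invertible
differential. By the implicit function theorem in the relative Jacobian, we can
choose the sections so that $\OO(\cD'-\cD+6\cY)$ is trivial on \emph{every}
fibre. Set
$$\cL:=\omega_{\cX/B}(-\cD'-\cY).$$

For $b\in B_0$ and $0\leq k\leq 4$, the bundle $\cL(-k\cY)$ restricts to
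$\omega_{C_b}(-kp)$ and $\omega_{Y_b}(-(4-k)p)$. Neither has a base point at
$p$, so its space of sections on $X_b$ has dimension $(5-k)+(k+1)-1=5$. For
$b\notin B_0$ it restricts to $\omega_{X_b}(-\cD'_b)$. Here $\cD_b$ and $\cD'_b$
are disjoint and linearly equivalent, so
$h^0(\omega_{X_b}(-\cD'_b))=h^0(\cD'_b)+3\geq 5$, with equality by
semicontinuity.

By Grauert's theorem there is therefore a section
$s_k\in H^0(\cL(-k\cY))\subset H^0(\cL)$ which generates $\cL(-k\cY)$ at $p$. In
a local trivialization of $\cL$ we have $s_k=x^ku_k$, with $u_k$ a unit. After
dividing $s_k$ by a function on $B$, we may assume that $u_k=1$ along $x=y=0$.
Then $s'_k=x^4y^ku_{4-k}$, and (ii) and (iii) follow. The $s_k$ are independent
on $X_0$, hence on all nearby fibres, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{restrict} (b)]
Twelve general points of $C$ impose independent conditions on quadrics, and
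these conditions cut out $I_2(C)$. Extend the points to sections of $\cX\to B$.
The quadrics in $s_0,\ldots,s_4$ vanishing along them form a vector bundle $N$
of rank $3$ on $B$, with fibre coordinates $c_{02},c_{03},e$. For $b\in B_0$ we
have $N_b=I_2(C_b)$. For any $b$, the fibre $N_b$ contains every quadratic
relation among the $s_k$ on $X_b$.

In the same way, $Y$ and the sections $s'_k$ give a bundle $N'$, for which we
use primed coefficients. On $N'$ we can write
$$\begin{pmatrix}c'_{24}\\ c'_{14}\\ c'_{04}\end{pmatrix}
=M\begin{pmatrix}c'_{02}\\ c'_{03}\\ e'\end{pmatrix},$$
where $M$ is a holomorphic matrix on $B$, and $M_{33}=h(Y_b)$ along $B_0$.

Suppose that $t\neq 0$ and that $\sum c_{kl}s_ks_l=0$ on $X_b$. This is also a
relation among the $s'_k$, with coefficients $c'_{4-l,4-k}=t^{k+l-4}c_{kl}$.
Substituting, we find that it lies in the kernel of the holomorphic bundle map
$$\Phi:N\longrightarrow\OO_B^{\oplus 3},\qquad
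\Phi=\begin{pmatrix}c_{02}\\ c_{03}\\ c_{04}\end{pmatrix}
-\begin{pmatrix}t^2&0&0\\ 0&t&0\\ 0&0&1\end{pmatrix}M
\begin{pmatrix}t^2c_{24}\\ tc_{14}\\ e\end{pmatrix}.$$
Smooth hyperplane sections of $K3$ surfaces of Picard number one are dense in
$\kk$ for the classical topology. By Proposition \ref{quadric} and Lemma
\ref{series} (i), the function $\det\Phi$ thus vanishes on the preimage of $\kk$
in $B$. This preimage is a reduced divisor, so its equation divides $\det\Phi$.

Along $B_0$ we have $\Phi=(c_{02},\,c_{03},\,c_{04}-h(Y_b)e)$. In the
coordinates $c_{02},c_{03},e$ this is a triangular matrix, and
$$\det\Phi|_{B_0}=h(C_b)-h(Y_b).$$
If we keep $Y_b=Y$ fixed, the right hand side is a local equation of
$J^*\bigl(J(Y,p)\bigr)$. It is not identically zero, since $J$ is nonconstant.
\end{proof}

\section{Computing the coefficients of $\kk$}

The classes $\lambda,\psi,\delta_0,\ldots,\delta_4$ form a basis of
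${\rm Pic}(\mm_{5,1})$ (cf. \cite{AC}). The formulas of Cukierman \cite{C} and
of Harris and Mumford \cite{HMu} read
\begin{align*}
\ww&\equiv-\lambda+15\psi-10\delta_1-6\delta_2-3\delta_3-\delta_4,\\
\TT&\equiv 8\lambda-\delta_0-4\delta_1-6\delta_2-6\delta_3-4\delta_4.
\end{align*}
Write $\kk\equiv a\lambda-\sum_{i=0}^5b_i\delta_i$. The standard pullback
formulas give
$$j_Y^*(\kk)\equiv a\lambda+b_5\psi-b_0\delta_0-b_4\delta_1-b_3\delta_2
-b_2\delta_3-b_1\delta_4.$$

\begin{proof}[Proof of Theorem \ref{class}]
Let $(Y,p)$ be a general point of $\TT$. By Theorem \ref{restrict},
$$j_Y^*(\kk)=\alpha\ww+\beta\TT+m_1\Delta_1+\cdots+m_4\Delta_4$$
for some integers $\alpha,\beta,m_i\geq 0$. Comparing classes, we obtain
\begin{equation}\label{upper}
\begin{gathered}
a=8\beta-\alpha,\qquad b_0=\beta,\qquad b_5=15\alpha,\\
b_1\leq\alpha+4\beta,\quad b_2\leq 3\alpha+6\beta,\quad
b_3\leq 6\alpha+6\beta,\quad b_4\leq 10\alpha+4\beta.
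\end{gathered}
\end{equation}
Now $\alpha=\beta=1$, either by the values $a=7$ and $b_0=1$ of \cite{CU},
Proposition 3.5, or by Lemma \ref{one} below. Hence $a=7$, $b_0=1$, $b_5=15$,
and $b_1,b_2,b_3,b_4$ are at most $5,9,12,14$ respectively. By Theorem
\ref{ineq} they are at least $5,9,12,14$.
\end{proof}

\subsection*{The first two coefficients.}
We finish with the argument which makes the proof independent of \cite{CU}.

\begin{lemma}\label{one}
In {\rm(\ref{upper})} one has $\alpha=\beta=1$.
\end{lemma}

\begin{proof}
We show first that $J$ vanishes simply along $\TT$. On
$\cU^\circ=\cU\cap\cM_{5,1}$, the divisor $J^*(0)$ is the degeneracy locus of
$(c_{02},c_{03},c_{04})$, that is, of the map
$$I_2(C)\longrightarrow\omega_C|_p\otimes H^0(\omega_C(-2p))$$
taking a quadric to its differential at $p$. The source is the kernel of the
surjection ${\rm Sym}^2H^0(\omega_C)\to H^0(\omega_C^2)$, so by Mumford's
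formula its first Chern class is $6\lambda-13\lambda$. That of the target is
$3\psi+(\lambda-3\psi)$. Therefore $J^*(0)\equiv 8\lambda\equiv\TT$ on
$\cU^\circ$. By Theorem \ref{restrict} (a), $J^*(0)$ is a multiple of $\TT$, and
the only relation between $\lambda$ and $\psi$ on $\cU^\circ$ is
$\lambda=15\psi$. Thus $\lambda$ is not torsion and the multiple is $1$. Theorem
\ref{restrict} (b) now gives $\beta\leq 1$.

Next we apply (\ref{test}) and (\ref{pencil}) to two more pencils. The general
curve of genus $9$ is a hyperplane section of a general $K3$ surface (cf.
\cite{M}), so $b_1=b_9\geq 72b_0-10a$. With (\ref{upper}) this gives
$3\alpha\leq 4\beta$.

A general pencil of plane quintics with a fixed node is a Lefschetz pencil of
irreducible curves on the blown-up plane, and passes through a general point of
$\TT$. Attach a smooth curve $(Y',p)\in\cU$ with $J(Y',p)\neq 0$. By Theorem
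\ref{restrict} (b) the resulting family is not contained in $\kk$, so
$b_5\geq 41b_0-5a$. With (\ref{upper}) this gives $\beta\leq 10\alpha$.

The only integer solutions are $\alpha=\beta=1$ and $\alpha=\beta=0$. In the
second case (\ref{upper}) and Theorem \ref{ineq} would force $\kk\equiv 0$,
which is impossible for a nonzero effective divisor on a projective variety.
\end{proof}

\end{document}
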